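\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\begin{document}

\begin{center}
{\large\bf Krein's uniqueness theorem fails for the Euler--Bernoulli beam.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We study Euler--Bernoulli beams whose mass and compliance are finite measures. We construct a continuum of different beams that have the same transfer matrix, and hence the same spectra for all boundary conditions, although both measures are free of atoms and charge every interval. We also prove a uniqueness theorem for cyclic systems of any order $n\ge3$ with $n$ nonnegative integrable coefficients. It shows that such examples can occur only when some interval has zero travel time.

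\bigskip
{\bf 1. Introduction.} The subject of this paper is the beam equation $(ry'')''=\lambda\varrho y$ on a finite interval, written as the system
$$
dy_1=y_2\,dx,\quad dy_2=y_3\,d\mathfrak n,\quad dy_3=y_4\,dx,\quad dy_4=\lambda y_1\,d\mathfrak m. \eqno(1.1)
$$
The mass $d\mathfrak m=\varrho\,dx$ and the compliance $d\mathfrak n=dx/r$ may be arbitrary finite positive measures. The {\it transfer matrix} takes the value of a solution at the left end to its value at the right end. As a function of $\lambda$, it determines the spectra and the Weyl functions of all boundary value problems for (1.1).

For a string, Krein's theorem says that the Weyl function determines the mass distribution, whatever measure it is \cite{KK}, \cite{DM}. For a beam, uniqueness is classical when the coefficients are smooth \cite{Bar}, \cite{Gl}, and it is known for finitely many cracks \cite{LSh}. The general theory of higher-order operators \cite{Leib}, \cite{Yu}, \cite{And}, \cite{GYB}, \cite{Bon} now admits distributions in the lower-order terms, but it works with a normalized leading part. Beals and Szmigielski \cite{BS} developed the spectral theory of (1.1) for arbitrary measures $\mathfrak m,\mathfrak n$ with a common support. Some condition of this kind is needed for uniqueness, since on a rigid segment only three moments of the mass matter. They solved the inverse problem when the support is finite. To our knowledge, uniqueness for general measures with a common support has remained open.

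Our main result, Theorem 6.1, answers this question in the negative: there are different beams with the same transfer matrix for which $\mathfrak m$ and $\mathfrak n$ have no atoms and have full support.

To locate the obstruction we also consider the cyclic system
$$
y_j'=a_j(s)y_{j+1},\quad j=\overline{1,n},\qquad y_{n+1}:=\lambda y_1,\quad 0<s<L. \eqno(1.2)
$$
In the variable $s=x+\mathfrak n[0,x]+\mathfrak m[0,x]$, with atoms opened into intervals, a beam is such a system with $n=4$ and $a_1=a_3$. Put
$$
X_j(s)=\int_0^s a_j,\qquad \ell(s)=\int_0^s(a_1\cdots a_n)^{1/n}.
$$
The path $X=(X_j)$ describes the system up to a change of variable. We call $\ell$ the {\it travel time}. Theorem 4.1 shows that the spectral data determine this path whenever $\ell$ is strictly increasing. No smoothness, boundedness or self-adjointness is required.

Our method comes from Ignatyev \cite{Ign}, who adapted a construction of Beals, Deift and Tomei \cite{BDT}. One solves Volterra equations for extremal solutions in the exterior powers, the {\it fundamental tensors}, and then obtains the {\it Weyl-type solutions} algebraically. For (1.2) the $k$-th Volterra equation has a nonnegative kernel on one half of the real $\lambda$-axis, and this replaces the missing Birkhoff asymptotics. Uniqueness follows from an inequality that bounds the $k$-th exterior power by the geometric mean of its neighbours. For finite spectral data the Weyl-type solutions are explicit, and for a beam they are indexed by the points of a plane. Each increasing curve in this plane gives a discrete beam. By adding distant eigenvalues we refine two such beams simultaneously, keeping their transfer matrices equal.

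Several other ingredients are borrowed. The reality of the zeros in Theorem 2.1 belongs to oscillation theory \cite{GK}, and Lemma 2.1 is a complex version of the counting of sign changes. The matrix $P$ in Section 4 is the matrix of spectral mappings \cite{Leib}, \cite{Yu}. The sums in Section 5 are of the type that occurs for Cauchy biorthogonal polynomials \cite{LS}, \cite{BGS}, and (5.4) is a form of the Chamber Ansatz \cite{BFZ}. It is well known that a totally nonnegative matrix can have several elementary factorizations; see \cite{BFZ} and, for loop groups, \cite{LP}. The new point is that this ambiguity can survive when factors of all types are inserted everywhere.

\medskip
{\bf Assumption 1.} $n\ge3$, and the functions $a_j\in L_1(0,L)$ are nonnegative.

\bigskip
{\bf 2. Fundamental tensors.}

Let $Y(s,\lambda)$ be the fundamental matrix of (1.2) with $Y(0,\lambda)=I$. Then $\det Y=1$, and $Y(s,0)$ is upper unitriangular. The substitution $y_j=|\lambda|^{j/n}v_j$ shows that $Y(s,\cdot)$ is entire of order at most $1/n$. We write
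$$
\lambda_k=(-1)^{k-1}\lambda,\qquad \Gamma_k=\{\lambda:\lambda_k>0\},
$$
so that $\Gamma_{k\pm1}=-\Gamma_k$. All norms are Euclidean.

Let $T_k(s,\lambda)$ be the wedge product of the first $k$ columns of $Y(s,\lambda)$, and let $F_k(s,\lambda)$ be that of the first $k$ rows of $Y(L,\lambda)Y^{-1}(s,\lambda)$. Their pairing $\Delta_k(\lambda)=\langle F_k,T_k\rangle$ is the $k$-th leading principal minor of $Y(L,\lambda)$, and $\Delta_k(0)=1$. We put $G_k=F_k/\Delta_k$. For $k=0$ and $k=n$ all these objects are equal to $1$.

For $1\le k<n$, a wedge product of $k$ solutions satisfies the Volterra equation
$$
W(s)=W(s_0)+\int_{s_0}^s\left(a_1B_1+\dots+a_{n-1}B_{n-1}+\lambda_ka_nB_n\right)W. \eqno(2.1)
$$
Here $B_j$ acts on the standard basis tensors, indexed by $k$-element sets. It replaces the index $j+1$ (modulo $n$) by $j$ when this is possible, and gives zero otherwise. Its entries are $0$ and $1$, and $B=\sum B_j$ is irreducible.

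Iterating (2.1), we see that for $s_0\le s$ the $k\times k$ minors of $Y(s)Y^{-1}(s_0)$ are power series in $\lambda_k$ with nonnegative coefficients. If $\ell(s_0)<\ell(s)$, then all iterated integrals of the $a_j$ over $(s_0,s)$ are positive, so all these minors are positive on $\Gamma_k$.

\medskip
{\bf Lemma 2.1.} Let the $a_j$ be positive step functions, let $\phi=\arg\lambda\in(0,\pi)$, and let $y$ be a nontrivial solution. Put $r_j=y_{j+1}/y_j$ and
$$
\Theta(s)=\sum_{j=1}^n|\arg r_j(s)|,\qquad |\arg r_j|\le\pi.
$$
Let $\phi_k\in((k-1)\pi,k\pi)$ be congruent to $(-1)^{k-1}\phi$ modulo $2\pi$. Then:
\begin{enumerate}
\item $\Theta$ is defined outside a finite set and does not increase. If it is constant, then for a.e.\ $s$ the numbers $\im r_j(s)$ are nonzero and have one sign.
\item If $y(0)$ has at most $k$ nonzero coordinates, then $\Theta\le\phi_k$. If $y(L)$ has at least $k-1$ zero coordinates, then $\Theta\ge\phi_k$.
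\end{enumerate}

{\bf Proof.} Extend the indices by $y_{j+n}=\lambda y_j$, $a_{j+n}=a_j$. On either side of any point $s_0$ we have
$$
y_j(s)\sim C(s-s_0)^m y_{j+m}(s_0),\qquad C>0,
$$
where $m\ge0$ is the least integer with $y_{j+m}(s_0)\ne0$. Hence the coordinates have finitely many zeros. If $y_j(s_0)=0$, then $|\arg r_j|$ tends to $\pi$ from the left and to $0$ from the right. If $y_j(s_0)\neq0$, then $|\arg r_j|$ can jump only when $y_{j+1}(s_0)=0$. Such a jump is at most $\pi$, and it is offset by the drop of $|\arg r_{j+1}|$. Thus $\Theta$ has no upward jumps.

Between the zeros $\Theta$ is locally Lipschitz and $(\log r_j)'=a_{j+1}r_{j+1}-a_jr_j$. With $\ve_j=\operatorname{sign}\im r_j$ this gives, almost everywhere,
$$
\Theta'=\sum_{j=1}^n a_j(\ve_{j-1}-\ve_j)\im r_j\le0.
$$
Since $\prod r_j=\lambda$, some $\ve_j$ is nonzero, and equality forces all $\ve_j$ to coincide. This proves the first assertion.

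For the second we use $\sum\arg r_j\equiv\phi$. At $s=0+$ we can select $n-k$ vanishing angles. The sum of $\pi-|\arg r_j|$ over the other $k$ is at least $\operatorname{dist}(\phi-k\pi,2\pi\mathbb Z)=k\pi-\phi_k$. At $s=L-$ we can select $k-1$ angles of modulus $\pi$. The moduli of the others add up to at least $\operatorname{dist}(\phi-(k-1)\pi,2\pi\mathbb Z)=\phi_k-(k-1)\pi$. $\hfill\Box$

\medskip
{\bf Theorem 2.1.} Let $1\le k<n$.
\begin{enumerate}
\item A $k\times k$ minor of $Y(s,\cdot)$ either vanishes identically or has all its zeros in $\overline\Gamma_{k+1}$.
\item Uniformly for $s$ in compact subsets of $\{\ell>0\}$,
$$
\|T_k(s,\lambda)\|\,\|G_k(s,\lambda)\|\le C(1+|\lambda|)^{n^2},\qquad\lambda\in\Gamma_k. \eqno(2.2)
$$
\item There is $\gamma_k>0$, depending only on $n$ and $k$, such that for every $s$
$$
\log\|T_k(s,\lambda)\|=(\gamma_k\ell(s)+o(1))|\lambda|^{1/n},\qquad\lambda\to\infty,\ \lambda\in\Gamma_k. \eqno(2.3)
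$$
\end{enumerate}

{\bf Proof.} 1. We may take $s=L$. If the minor vanishes at $\lambda$, then some nontrivial solution has at most $k$ nonzero coordinates at $0$ and $k$ zero coordinates at $L$. For positive step coefficients and $\im\lambda>0$ this gives $\phi_{k+1}\le\Theta\le\phi_k$, which is impossible. Approximation in $L_1$, Hurwitz's theorem and complex conjugation exclude nonreal zeros in general. On $\Gamma_k$ a nonzero series with nonnegative coefficients is positive.

2. Let the set $J'$ be obtained from $J$ by replacing an index $j<n$ with $j+1$. Prolong the system on $(0,s)$ by an interval of length $t$ on which $a_j=1$ and the other coefficients vanish. Then $T_{k,J}+tT_{k,J'}$ is a minor for the prolonged system.

By part 1, the ratio $h=T_{k,J'}/T_{k,J}$, as a function of $\lambda_k$, therefore maps $\mathbb C\setminus(-\infty,0]$ into itself. It is positive for $\lambda_k>0$, so the Schwarz--Pick lemma gives $\lambda_k^{-1}\le h(\lambda_k)/h(1)\le\lambda_k$ for $\lambda_k\ge1$. Any two index sets are joined by at most $n^2$ such replacements or their inverses. Hence every component of $T_k$ is at least $C^{-1}\lambda_k^{-n^2}\|T_k\|$. The components of $F_k$ are nonnegative, and (2.2) follows for $\lambda_k\ge1$. For $0<\lambda_k\le1$ it follows from $\Delta_k\ge1$.

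3. Given $\ve>0$, there are positive step functions $\beta_j$ with
$$
\prod_j\beta_j=1,\qquad\int_0^L\max_j|a_j/\beta_j-\ell'|<\ve.
$$
Indeed, first take $\beta_j$ proportional to $a_j+\delta\sum_i a_i$, with $\beta_j=1$ where all $a_i$ vanish. The integral tends to zero with $\delta$ by dominated convergence. For fixed $\delta$ the functions $\log\beta_j$ are bounded, and we approximate them boundedly a.e.\ by step functions with zero sum.

Let $\rho=|\lambda|^{1/n}$. On each step substitute $y_j=d_jv_j$, where $d_1=1$ and $d_{j+1}=\rho d_j/\beta_j$. This turns $T_k$ into a nonnegative solution of $W'=\rho\sum(a_j/\beta_j)B_jW$ and changes $\log\|T_k\|$ by $O(\log\rho)$. Let $\eta$ be a positive left eigenvector of $B$, with Perron eigenvalue $\gamma_k$. Then
$$
|(\log\eta W)'-\rho\gamma_k\ell'|\le\rho\gamma_k\max_j|a_j/\beta_j-\ell'|.
$$
Integration over the finitely many steps gives (2.3). $\hfill\Box$

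\bigskip
{\bf 3. Weyl-type solutions and their poles.}

If all $\Delta_k(\lambda)$ are nonzero, there is a unique upper unitriangular matrix $M(\lambda)$ such that $Y(L,\lambda)M(\lambda)$ is lower triangular.

\medskip
{\bf Definition 3.1.} The columns $\psi_1,\dots,\psi_n$ of $\Psi=YM$ are the {\it Weyl-type solutions}. The rows of $\Psi^{-1}$ are denoted by $\psi_1^*,\dots,\psi_n^*$.

\medskip
By triangularity, $T_k=\psi_1\wedge\dots\wedge\psi_k$ and $G_k=\psi_1^*\wedge\dots\wedge\psi_k^*$. Writing $\ip$ for contraction, we have, up to signs,
$$
\begin{array}{ll}
\psi_k=G_{k-1}\ip T_k,\quad&\psi_k\wedge\psi_{k+1}=G_{k-1}\ip T_{k+1},\\[1mm]
\psi_k^*=T_{k-1}\ip G_k,&G_k=\psi_{k+1}\ip G_{k+1}.
\end{array}\eqno(3.1)
$$
We denote the coordinates of $\psi_k$ by $\psi_{k,j}$ and put $\psi_{k,n+1}=\lambda\psi_{k,1}$.

\medskip
{\bf Lemma 3.1.} If $\im\lambda>0$, then $(-1)^{k-1}\im(\psi_{k,j+1}\overline{\psi_{k,j}})\ge0$ for all $s$ and all $k,j=\overline{1,n}$.

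\medskip
{\bf Proof.} By approximation we may assume that the coefficients are positive step functions. Both bounds of Lemma 2.1 apply to $\psi_k$, so $\Theta\equiv\phi_k$. Hence for a.e.\ $s$ the angles $\arg r_j$ have a common sign $\ve$. Their sum $\ve\phi_k$ is congruent to $\phi$, so $\ve=(-1)^{k-1}$. Continuity in $s$ completes the proof. $\hfill\Box$

\medskip
{\bf Theorem 3.1.} Let $\ell(L)>0$. Then every zero $\mu$ of $\Delta_k$ is simple, and
$$
\res_\mu\psi_{k+1}(s,\cdot)=c_k(\mu)\psi_k(s,\mu)
$$
with a constant $c_k(\mu)\ne0$. Uniformly in $\mu$ and for $s$ in compact subsets of $\{0<\ell<\ell(L)\}$,
$$
|c_k(\mu)|\,\|\psi_k(s,\mu)\|^2\le C|\mu|^3\|G_{k-1}(s,\mu)\|\,\|T_{k+1}(s,\mu)\|. \eqno(3.2)
$$

{\bf Proof.} Since $\mu\in\Gamma_{k\pm1}$, the tensors $G_{k\pm1}$ are regular at $\mu$. By (3.1), so are $\psi_k$ and $\psi_k\wedge\psi_{k+1}$. Let $m$ be the multiplicity of $\mu$. As $F_k(s,\mu)\ne0$, the tensor $G_k$ has a pole of order $m$, and by (3.1) so has $\psi_{k+1}$. The leading Laurent coefficient of $\psi_{k+1}$ is a solution whose wedge product with the nontrivial solution $\psi_k(\cdot,\mu)$ vanishes. Hence it equals $c\psi_k(\cdot,\mu)$ with $c\ne0$.

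Let $0<\ell(s)<\ell(L)$, and for $j=\overline{1,n}$ put
$$
V_j=\psi_{k,j}\psi_{k+1,j+1}-\psi_{k,j+1}\psi_{k+1,j},\qquad h_j=\psi_{k,j}\psi_{k+1,j}/V_j.
$$
Up to a sign, and a factor $\lambda$ if $j=n$, we have $V_j=\sum_JG_{k-1,J}T_{k+1,J\cup\{j,j+1\}}$. Here the indices are taken modulo $n$, and $J$ avoids $j$ and $j+1$. All terms are positive on $\Gamma_{k+1}$, so $V_j\not\equiv0$. Next,
$$
|V_j|^2\im h_j=|\psi_{k+1,j}|^2\im(\psi_{k,j+1}\overline{\psi_{k,j}})-|\psi_{k,j}|^2\im(\psi_{k+1,j+1}\overline{\psi_{k+1,j}}).
$$
By Lemma 3.1, $(-1)^{k-1}h_j$ is a Herglotz function or a real constant. Therefore its poles are simple, and
$$
|\res_\mu h_j|\le|\lambda_0-\mu|^2|h_j(\lambda_0)|/\im\lambda_0,\qquad\im\lambda_0>0.
$$
Choosing $\lambda_0$ with $V_j(s,\lambda_0)\ne0$, we get $|\res_\mu h_j|\le C|\mu|^2$ locally uniformly in $s$.

Finally, the coefficient of $(\lambda-\mu)^{-m}$ in $V_jh_j$ is $c\psi_{k,j}^2(s,\mu)$, which is nonzero for some $j$. Thus $m=1$ and $c\psi_{k,j}^2(s,\mu)=V_j(s,\mu)\res_\mu h_j$ for all $j$. Together with (3.1) this gives (3.2). $\hfill\Box$

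\bigskip
{\bf 4. Inverse problem. Uniqueness for increasing travel time.}

Following \cite{Leib}, we call the zeros $\mu$ of $\Delta_1,\dots,\Delta_{n-1}$ and the numbers $c_k(\mu)$ the {\it spectral data}. They are the poles and residues of the functions $M_{k,k+1}$. A tilde marks the objects related to a second system of the same order.

\medskip
{\bf Condition $S$.} The two systems have positive total travel times and the same spectral data.

\medskip
Under this condition $\Delta_k=\tilde\Delta_k$ by Hadamard's theorem. Then (2.2) and (2.3), taken at the right ends, give $\ell(L)=\tilde\ell(\tilde L)$. For all but countably many $t\in(0,\ell(L))$ the equations $\ell(s)=t$ and $\tilde\ell(\tilde s)=t$ have unique solutions $s(t)$ and $\tilde s(t)$. For these $t$ put
$$
P(t,\lambda)=\Psi(s(t),\lambda)\tilde\Psi^{-1}(\tilde s(t),\lambda).
$$
We shall use the Phragm\'en--Lindel\"of theorem in the following form: an entire function of order less than $1/2$ that is $O(|\lambda|^N)$ on a ray is a polynomial of degree at most $N$.

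\medskip
{\bf Lemma 4.1.} Under Condition $S$, the matrix $P(t,\cdot)$ is a polynomial whose degree is bounded in terms of $n$.

\medskip
{\bf Proof.} For a given $\mu$, the indices $k$ with $\Delta_k(\mu)=0$ have the same parity. For each of them subtract $c_k(\mu)(\lambda-\mu)^{-1}$ times column $k$ from column $k+1$. The same operations make both $\Psi$ and $\tilde\Psi$ regular at $\mu$, with determinant $1$. Hence $P$ is entire. Being a ratio of entire functions of order at most $1/n$, it has order at most $1/n$.

Let $s<s(t)$ be close to $s(t)$, and put
$$
E_k(\lambda)=T_k(s,\lambda)\otimes\tilde G_k(\tilde s(t),\lambda),\qquad N_k=(n^2+3)k(n-k).
$$
Since $\ell(s)<t$, relations (2.2) and (2.3) show that $E_k\to0$ along $\Gamma_k$ for $0<k<n$. So the numbers
$$
m_k=\max\Big\{1,\ \sup_{\Gamma_k}(1+|\lambda|)^{-N_k}\|E_k(\lambda)\|\Big\}
$$
are finite, and $m_0=m_n=1$. We shall bound them uniformly in $s$. The constants $C$ below do not depend on $s$.

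At a zero $\mu$ of $\Delta_k$, (3.1) and Theorem 3.1 give
$$
\|\res_\mu E_k\|\le C|c_k(\mu)|\,\|T_{k-1}\|\,\|\psi_k\|\,\|\tilde\psi_k\|\,\|\tilde G_{k+1}\|.
$$
We square this and apply (3.2) to both systems. Since $\mu\in\Gamma_{k\pm1}$, we can then apply (2.2) to $\|T_{k-1}\|\|G_{k-1}\|$ and to $\|\tilde T_{k+1}\|\|\tilde G_{k+1}\|$. The result is
$$
\|\res_\mu E_k\|^2\le C|\mu|^{2n^2+6}\|E_{k-1}(\mu)\|\,\|E_{k+1}(\mu)\|\le Cm_{k-1}m_{k+1}|\mu|^{2N_k}. \eqno(4.1)
$$
As $\sum|\mu|^{-1}<\infty$, the series
$$
H_k(\lambda)=\sum_\mu\Big(\frac\lambda\mu\Big)^{N_k+1}\frac{\res_\mu E_k}{\lambda-\mu}
$$
converges, and $\Delta_kH_k$ is entire of order at most $1/n$. For $\operatorname{Re}\lambda_k\ge0$ we have $|\lambda-\mu|\ge|\lambda|$, so there $\|H_k\|\le C\sqrt{m_{k-1}m_{k+1}}\,|\lambda|^{N_k}$.

The function $E_k-H_k$ is entire of order at most $1/n$ and is $O(|\lambda|^{N_k})$ on $\Gamma_k$. Hence it is a polynomial of degree at most $N_k$. It must be the Taylor polynomial of $E_k$ at $0$, whose coefficients are bounded uniformly in $s$. Therefore
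$$
\|E_k(\lambda)\|\le C\sqrt{m_{k-1}m_{k+1}}\,(1+|\lambda|)^{N_k},\qquad\operatorname{Re}\lambda_k\ge0. \eqno(4.2)
$$
In particular $2\log m_k\le C+\log m_{k-1}+\log m_{k+1}$. So the sequence $\log m_k-Ck(n-k)/2$ is convex. It vanishes for $k=0$ and $k=n$, and thus the $m_k$ are bounded uniformly in $s$.

Let $s\to s(t)$ in (4.2), and then exchange the two systems. At the points $s(t),\tilde s(t)$ both $\|T_k\|\|\tilde G_k\|$ and $\|\tilde T_k\|\|G_k\|$ turn out to be $O(|\lambda|^{N_k})$ on the imaginary axis. By (3.1),
$$
\|P\|\le\sum_k\|\psi_k\|\|\tilde\psi_k^*\|\le C\sum_k\|T_k\|\|\tilde G_k\|\cdot\|\tilde T_{k-1}\|\|G_{k-1}\|,
$$
and the Phragm\'en--Lindel\"of theorem applies. $\hfill\Box$

\medskip
{\bf Theorem 4.1.} Under Condition $S$ we have $P(t,\lambda)\equiv I$ for a.e.\ $t$. If $\ell$ and $\tilde\ell$ are strictly increasing, then $X(s(t))=\tilde X(\tilde s(t))$ for all $t$, so the systems differ only by a change of variable.

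\medskip
{\bf Proof.} Put $Q_{ij}(t,\rho)=\rho^{j-i}P_{ij}(t,\rho^n)$. Since $P(t,0)$ is upper unitriangular, $Q$ is a polynomial in $\rho$ with $Q(t,0)=I$ and $\det Q=1$. Let $d$ be the essential supremum of its degree, and let $Q_d(t)$ be the coefficient of $\rho^d$.

The absolutely continuous function $\ell$ maps null sets, and also the set $\{\ell'=0\}$, to null sets. So for a.e.\ $t$ the point $s(t)$ is a Lebesgue point of $a_1,\dots,a_n,\ell'$ at which all these functions are positive. The same holds for $\tilde s(t)$. At such $t$,
$$
\partial_tQ=\rho(AQ-Q\tilde A),
$$
where $A_{j,j+1}=a_j/\ell'>0$, with indices modulo $n$, and the other entries of $A$ vanish.

Choose such a $t$ at which $Q$ has degree exactly $d$. The derivative can be computed along the set of full measure where the degree is at most $d$. Hence $AQ_d=Q_d\tilde A$. Only the entries of $Q_d$ with $j-i\equiv d\pmod n$ can be nonzero, and this relation shows that either all or none of them vanish. Thus $\det Q_d\ne0$, and $\det Q=1$ forces $d=0$.

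It follows that for a.e.\ $t_1,t_2$ the transfer matrices of $[s(t_1),s(t_2)]$ and $[\tilde s(t_1),\tilde s(t_2)]$ coincide. The increment of $X_j$, $j<n$, is the $(j,j+1)$ entry of such a matrix at $\lambda=0$. The increment of $X_n$ is the derivative of the $(n,1)$ entry at $\lambda=0$. The last assertion now follows by continuity. $\hfill\Box$

\medskip
{\bf Corollary 4.1.} If $\ell$ is strictly increasing and $Y(L,\cdot)=\tilde Y(\tilde L,\cdot)$, then the paths $X$ and $\tilde X$ have the same image.

\medskip
{\bf Proof.} We have $M=\tilde M$, and $\tilde\ell(\tilde L)>0$ by (2.3). So Condition $S$ holds, and Theorem 4.1 gives $Y(s(t),\cdot)=\tilde Y(\tilde s(t),\cdot)$ for a.e.\ $t$. Hence $\tilde X$ passes through a dense set of points of $X$. Both paths are continuous and monotone, and they have the same ends. $\hfill\Box$

\bigskip
{\bf 5. Weyl-type solutions with finitely many poles.}

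From now on $n=4$. We prescribe residue relations as in Theorem 3.1 and construct the possible rows of $\Psi$ explicitly.

{\it Finite data} consist of finite sets $\Sigma_1,\Sigma_2,\Sigma_3\subset(0,\infty)$ and weights $b_k(\mu)>0$, $\mu\in\Sigma_k$. Let $\mathcal M$ be the space of rows $f=(f_1,\dots,f_4)$ of rational functions such that $f_1$ and
$$
f_{k+1}(\lambda)+\sum_{\mu\in\Sigma_k}\frac{b_k(\mu)f_k((-1)^k\mu)}{\lambda_k+\mu},\qquad k=1,2,3,
$$
are polynomials. This space is invariant under multiplication by $\lambda$. The column operations used in Lemma 4.1 show that the determinant of any four rows from $\mathcal M$ is a polynomial.

Let $e_k$ be the standard basis of $\mathbb Z^4$, $\alpha_k=e_k-e_{k+1}$ and $\omega_j=e_1+\dots+e_j$. Write $[u]=u_1+\dots+u_4$. A vector $u\in\mathbb Z^4$ with $[u]=j\in\{0,\dots,4\}$ has the form
$$
u=\omega_j+\sum_{k=1}^3d_k\alpha_k,\qquad d_k=u_1+\dots+u_k-\min(k,j). \eqno(5.1)
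$$
Let $\mathcal S(u)$ be the set of triples $S=(S_1,S_2,S_3)$, $S_k\subset\Sigma_k$, with $\#S_k=d_k$. We call $u$ {\it admissible} if $\mathcal S(u)\ne\emptyset$, that is, if $0\le d_k\le\#\Sigma_k$. With $S_0=S_4=\emptyset$ put
$$
W_j(S)=\prod_{\mu\in S_j}\mu\cdot\prod_{k=1}^3\frac{\prod_{\mu\in S_k}b_k(\mu)\prod_{\mu,\nu\in S_k,\,\mu<\nu}(\mu-\nu)^2}{\prod_{\mu\in S_k,\,\nu\in S_{k+1}}(\mu+\nu)},\qquad\tau_u=\sum_{S\in\mathcal S(u)}W_j(S).
$$
For $j\ge1$ and $k=\overline{1,4}$ define
$$
g^u_k(\lambda)=\sum_{S\in\mathcal S(u-e_k)}W_{j-1}(S)\frac{\prod_{\mu\in S_k}(\mu+\lambda_k)}{\prod_{\nu\in S_{k-1}}(\nu+\lambda_{k-1})}.
$$
If $u$ is admissible, then $\tau_u>0$, and we set
$$
f^u_k=\lambda_kg^u_k/\tau_u\quad(k<j),\qquad f^u_k=(-1)^{k-j}g^u_k/\tau_u\quad(k\ge j).
$$
We extend these definitions, including admissibility, to other values of $[u]$ by $\tau_{u+\omega_4}=\tau_u$ and $f^{u+\omega_4}=\lambda f^u$.

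\medskip
{\bf Lemma 5.1.} Let $u$ be admissible and $j=[u]\ge1$. Then $f^u\in\mathcal M$, and for some real $\xi_u$
$$
\sum_{k=1}^4\zeta^{k-1}f_k^u(\zeta^4)=\zeta^{j-1}\left(1+\xi_u\zeta+O(\zeta^2)\right),\qquad\zeta\to0. \eqno(5.2)
$$
As $\lambda\to\infty$,
$$
f_k^u(\lambda)=\lambda^{u_k-1}\Big((-1)^{(k-1)u_k+u_1+\dots+u_{k-1}}\frac{\tau_{u-e_k}}{\tau_u}+O(\lambda^{-1})\Big). \eqno(5.3)
$$

{\bf Proof.} The assertions are preserved when $\omega_4$ is added to $u$, so let $j\le4$. Fix $\mu_0\in\Sigma_k$. The triples in $\mathcal S(u-e_{k+1})$ with $\mu_0\in S_k$ are obtained from the triples in $\mathcal S(u-e_k)$ with $\mu_0\notin S_k$ by adjoining $\mu_0$. This multiplies $W_{j-1}$ by
$$
b_k(\mu_0)\mu_0^{\delta_{k,j-1}}\prod_{\mu\in S_k}(\mu-\mu_0)^2\prod_{\nu\in S_{k-1}}(\nu+\mu_0)^{-1}\prod_{\nu\in S_{k+1}}(\nu+\mu_0)^{-1}.
$$
At the point $\lambda_k=-\mu_0$ we have $\lambda_{k\pm1}=\mu_0$, and so there
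$$
(\lambda_k+\mu_0)g^u_{k+1}=b_k(\mu_0)\mu_0^{\delta_{k,j-1}}g^u_k.
$$
This means that $f^u\in\mathcal M$.

Next, $\mathcal S(u-e_j)=\mathcal S(u)$, whence $g^u_j(0)=\tau_u$. We obtain (5.2), with $\xi_u=-g^u_{j+1}(0)/\tau_u$ for $j<4$ and $\xi_u=g^u_1(0)/\tau_u$ for $j=4$.

Finally, let $d_{k-1},d_k$ be the numbers (5.1) for $u-e_k$. The leading term of $g_k^u$ at infinity is $(-1)^{(k-1)d_k+kd_{k-1}}\tau_{u-e_k}\lambda^{d_k-d_{k-1}}$. Here $d_{k-1}=u_1+\dots+u_{k-1}+1-\min(k,j)$, while $d_k-d_{k-1}$ equals $u_k-1$ for $k\ge j$ and $u_k-2$ for $k<j$. This gives (5.3). $\hfill\Box$

\medskip
A {\it $j$-vertex} of a point $z\in\mathbb R^4$ is a point of $\{u\in\mathbb Z^4:[u]=j\}$ nearest to $z$. Adding a multiple of $\omega_4$ to $z$ does not change the $j$-vertices. So they are found by rounding the coordinates of $z+t\omega_4$ to nearest integers as $t$ runs over $\mathbb R$.

We call $z$ {\it regular} if no difference $z_i-z_l$, $i\ne l$, is an integer. Then the rounded coordinates jump one at a time. The $j$-vertex $u^j=u^j(z)$ is unique, each $u^{j+1}-u^j$ is a basis vector, and $u^{j+4}=u^j+\omega_4$. If these vertices are admissible, let $\Psi_z$ be the matrix with rows $f^{u^1},\dots,f^{u^4}$.

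If exactly two coordinates $i<l$ jump at the same $t$, then for the corresponding $j$ there are two $j$-vertices, $u^{j-1}+e_l$ and $u^{j-1}+e_i$. When $z_i-z_l$ increases through the integer value, $u^j$ passes from the first of them to the second.

\medskip
{\bf Lemma 5.2.} Let $z$ be regular with admissible vertices. Then $\det\Psi_z=1$. Suppose that for some $j\in\{1,\dots,4\}$ and $i<l$ we have $u^j=u^{j-1}+e_l$ and $u^{j+1}=u^j+e_i$, and that $v=u^{j-1}+e_i$ is admissible. Then
$$
f^v=f^{u^j}+tf^{u^{j+1}},\qquad t=\xi_v-\xi_{u^j}=\frac{\tau_{u^{j-1}}\tau_{u^{j+1}}}{\tau_{u^j}\tau_v}>0. \eqno(5.4)
$$

{\bf Proof.} Put $\mathcal M_u=\{f\in\mathcal M:f_k=O(\lambda^{u_k-1})\text{ as }\lambda\to\infty\}$. The $k$-th column of $\Psi_z$ is $O(\lambda^{u^0_k})$, and $[u^0]=0$. So the polynomial $\det\Psi_z$ is bounded, and it equals $1$ by (5.2). If one row is replaced by some $f\in\mathcal M_{u^0}$, the determinant tends to zero and hence vanishes. By Cramer's rule, $\mathcal M_{u^0}=0$.

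Adding a basis vector to $u$ raises $\dim\mathcal M_u$ by at most one. Therefore $f^{u^1},\dots,f^{u^{j+1}}$, which are independent by (5.2), form a basis of $\mathcal M_{u^{j+1}}$. This space contains $f^v$. Now (5.2) gives the first relation in (5.4), with $t=\xi_v-\xi_{u^j}$. Comparison of the leading terms (5.3) in the $i$-th coordinate gives the second expression for $t$. The signs cancel because $i<l$. $\hfill\Box$

\medskip
We next add distant poles. For $k=1,2,3$ fix finitely many real numbers $\theta_{k,i}$, $i=1,2,\dots$, which we call {\it thresholds}. Fix also $\kappa>0$. For large $\Lambda$ adjoin to $\Sigma_k$ the points $i\Lambda$ with the weights $\kappa\Lambda^{1-\theta_{k,i}}$. The superscript $\Lambda$ refers to the enlarged data.

For $\sigma=\sum\sigma_k\alpha_k$ with integer $\sigma_k$ put $\operatorname{ht}\sigma=\sum\sigma_k$. We say that $\sigma$ is {\it adapted} to $z$ if
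$$
\#\{i:\theta_{k,i}<(\alpha_k,z)\}\le\sigma_k\le\#\{i:\theta_{k,i}\le(\alpha_k,z)\},\qquad k=1,2,3.
$$

{\bf Lemma 5.3.} Let $U\in\mathbb Z^4$, $[U]=j\in\{1,\dots,4\}$, and let all $j$-vertices of $z$ be admissible for the original data. Suppose that the set $\mathcal V$ of those $j$-vertices $u$ for which $U-u$ is adapted to $z$ is not empty. Then
$$
\lim_{\Lambda\to\infty}\xi^\Lambda_U=\frac{\sum_{u\in\mathcal V}C_u\kappa^{\operatorname{ht}(U-u)}\xi_u}{\sum_{u\in\mathcal V}C_u\kappa^{\operatorname{ht}(U-u)}},
$$
where the constants $C_u>0$ do not depend on $\kappa$.

\medskip
{\bf Proof.} Split each triple into its old part $S$ and its new part $R$, and put $\sigma=\sum(\#R_k)\alpha_k$, $u=U-\sigma$. For $S\in\mathcal S(v)$ with $[v]=m$ we have $(\alpha_l,v)=\delta_{lm}+2\#S_l-\#S_{l-1}-\#S_{l+1}$. Hence
$$
W_m(S\cup R)=(1+o(1))W_m(S)W_0(R)\prod_l\prod_{\mu\in R_l}\mu^{(\alpha_l,v)}.
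$$
In $\tau^\Lambda_U$ we use this with $v=u$. In $g^{U,\Lambda}_k(0)$ we use it with $v=u-e_k$, and then the additional factor $\prod_{R_k}\mu/\prod_{R_{k-1}}\nu$ restores the exponents $(\alpha_l,u)$. Consequently
$$
\tau_U^\Lambda=\sum_R\Omega(R)(\tau_u+o(1)),\qquad g^{U,\Lambda}_k(0)=\sum_R\Omega(R)(g^u_k(0)+o(1)),
$$
where
$$
\Omega(R)=W_0(R)\prod_l\prod_{\mu\in R_l}\mu^{(\alpha_l,u)}=C(R)\kappa^{\operatorname{ht}\sigma}\Lambda^{E(R)},\qquad C(R)>0.
$$
Counting the powers of $\Lambda$, we find
$$
E(R)=\tfrac12\|\sigma\|^2+(\sigma,u)-\sum_R\theta_{k,i}
=\tfrac12\|U-z\|^2-\tfrac12\|u-z\|^2-\sum_R\big(\theta_{k,i}-(\alpha_k,z)\big).
$$
The distance $\|u-z\|$ takes its least value exactly when $u$ is a $j$-vertex. The last sum takes its least value exactly when $R$ contains all points with $\theta_{k,i}<(\alpha_k,z)$ and none with $\theta_{k,i}>(\alpha_k,z)$. Since $\mathcal V\ne\emptyset$, both can be achieved together. So the terms with the largest $E(R)$ have $u\in\mathcal V$, and every $u\in\mathcal V$ occurs among them. The formulas for $\xi_u$ in the proof of Lemma 5.1 now give the limit. $\hfill\Box$

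\bigskip
{\bf 6. Inverse problem for the beam. Non-uniqueness.}

Let $\mathcal X$ be the set of triples $X=(X_1,X_2,X_4)$ of nondecreasing functions on $[0,1]$ such that $X(0)=0$ and $X_1+X_2+X_4$ is linear. It is complete in the uniform norm. Each $X$ defines a system (1.2) with $a_j=X_j'$ and $a_3=a_1$. This is a beam with length $X_1$, compliance $X_2$ and mass $X_4$.

The transfer matrix depends continuously on $X$. Indeed, along a convergent sequence the coefficients are bounded and converge weakly. So the solutions are equicontinuous, and their limits satisfy the limiting integral equation.

Take {\it symmetric} finite data, that is, $\Sigma_1=\Sigma_3$ and $b_1=b_3$. We use the plane of the points
$$
z=(p+q/2,\ q/2,\ -q/2,\ -p-q/2),
$$
with coordinates $p=(\alpha_1,z)=(\alpha_3,z)$ and $q=(\alpha_2,z)$. Its non-regular points form the lines on which one of $p$, $p+q$, $q$, $2p+q$ is an integer. We call these lines {\it walls}. In the coordinates $(p,q)$,
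$$
v(\alpha_1+\alpha_3)+h\alpha_2=(2v-h,\ 2h-2v). \eqno(6.1)
$$

{\bf Definition 6.1.} A {\it route} is a polygonal curve in this plane from $z^0=(1/10,1/10)$ to $z^1=z^0+\sum(\#\Sigma_k)\alpha_k$, along which $p$ and $q$ strictly increase and which avoids the intersection points of the walls.

\medskip
{\bf Lemma 6.1.} As $z$ runs along a route, the numbers $\xi_{u^j(z)}-\xi_{u^j(z^0)}$, $j=1,2,4$, are the coordinates of the successive corners of a polygonal path $X\in\mathcal X$. Each crossing of a wall gives one edge, on which exactly one coordinate increases. The transfer matrix of $X$ is $\Psi_{z^1}\Psi_{z^0}^{-1}$, whatever the route.

\medskip
{\bf Proof.} Along the route, $u^j$ goes from $\omega_j$ to $\omega_j+\sum(\#\Sigma_k)\alpha_k$ by steps $e_i-e_l$ with $i<l$. The numbers (5.1) therefore increase from $0$ to $\#\Sigma_k$, and all vertices are admissible.

Put $u^*=-(u_4,u_3,u_2,u_1)$. Since $z^*=z$, we have $u^{4-j}=(u^j)^*+\omega_4$. In particular $\tau_{u^1}=\tau_{u^3}$, by the symmetry of the data.

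On a wall $q\in\mathbb Z$ or $2p+q\in\mathbb Z$ exactly one of $u^1,\dots,u^4$ changes. It is $u^2$ or $u^4$, because $u^1$ and $u^3$ change together. By (5.4) the rows $y_j$ of $\Psi_z$ undergo the transformation $y_2\mapsto y_2+ty_3$ or $y_4\mapsto y_4+t\lambda y_1$ with $t>0$. This is the transfer matrix of an edge on which $X_2$ or $X_4$ increases by $t$.

On a wall $p\in\mathbb Z$ or $p+q\in\mathbb Z$ two disjoint pairs of coordinates jump, so two vertices $u^j,u^{j+2}$ change. Their increments are not fixed by $*$, and therefore they are $u^1$ and $u^3$. By (5.4) we get $y_1\mapsto y_1+ty_2$ and $y_3\mapsto y_3+ty_4$ with the same $t>0$. This is the transfer matrix of an edge on which $X_1$ increases by $t$. $\hfill\Box$

\medskip
{\bf Remark 6.1.} By the definition of $f^u$, the matrix $\Psi_{z^0}$ is upper unitriangular and $\Psi_{z^1}$ is lower triangular. Thus the columns of $\Psi_z$ are the Weyl-type solutions of this discrete beam.

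\medskip
We say that a crossing, and its edge, have {\it type} $j$ if $X_j$ increases there. Let $\mathcal Z\subset\mathcal X\times\mathcal X$ be the set of pairs $(X,\tilde X)$ given by two routes for the same symmetric data.

\medskip
{\bf Lemma 6.2.} Let $(X,\tilde X)\in\mathcal Z$, $j\in\{1,2,4\}$ and $0\le s_1<s_2\le1$. Then arbitrarily close to $(X,\tilde X)$ there is a pair $(X^\Lambda,\tilde X^\Lambda)\in\mathcal Z$ with $X^\Lambda_j(s_1)<X^\Lambda_j(s_2)$.

\medskip
{\bf Proof.} Choose $s_0\in(s_1,s_2)$ so that $X(s_0)$ is interior to an edge. Let $j_0$ be the type of this edge and $(p_0,q_0)$ the corresponding crossing. We may assume that $j_0\ne j$.

{\it Choice of the thresholds.} Write the two routes as graphs $q=\chi(p)$ and $q=\tilde\chi(p)$. A small perturbation of the second route does not change $\tilde X$, so we may assume that all common points of the routes are regular. Define
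$$
p_{i+1}=\chi^{-1}(\tilde\chi(p_i)),\qquad q_i=\chi(p_i),\qquad i\in\mathbb Z.
$$
The point $A_i=(p_i,q_i)$ lies on the first route, and $\tilde A_i=(p_i,q_{i+1})$ lies on the second. The sequence $p_i$ is strictly monotone, and as $i\to\pm\infty$ these points tend to common points of the routes. So we can fix $N\ge2$ such that the arc between $A_{-N}$ and $A_{-N+1}$ and the arc between $\tilde A_{N-1}$ and $\tilde A_N$ meet no walls.

Let $K$ be a large integer. For $k=1,3$ take the thresholds $p_i$, $-N\le i\le N$, with multiplicities $Kv_i$. For $k=2$ take the thresholds $q_i$, $-N<i\le N$, with multiplicities $Kh_i$. Here
$$
v_{-N}=v_N=4,\qquad h_{-N+1}=h_N=7,
$$
and $v_i=2$, $h_i=3$ for the other indices. Put also $h_{-N}=h_{N+1}=0$. The enlarged data are symmetric.

{\it The new routes.} Attach the pair $(v_i,h_i)$ to $A_i$ and the pair $(v_i,h_{i+1})$ to $\tilde A_i$, $|i|\le N$. Up to the factor $K$, these are the numbers of thresholds that the route passes at the given point. Now move the pair at $A_{-N}$ to $A_{-N+1}$, and the pair at $\tilde A_N$ to $\tilde A_{N-1}$, adding it to the pair already there. Only the pairs
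$$
(2,3),\qquad(4,7),\qquad(6,7)
$$
remain. By (6.1) they correspond to the vectors $(1,2)$, $(1,6)$ and $(5,2)$, all of which have positive coordinates.

Cut each route at the points that carry a pair. At each cut insert a segment equal to $K$ times the corresponding vector, translating the rest of the route. After bending the inserted segments slightly, to avoid the intersection points of the walls, we obtain two routes for the enlarged data. They do not depend on $\kappa$ and $\Lambda$. Let $(X^\Lambda,\tilde X^\Lambda)\in\mathcal Z$ be the pair they define.

{\it Convergence.} Let $z$ be a regular point of the first route which is not one of the $A_i$ and does not lie between $A_{-N}$ and $A_{-N+1}$. Every corner of $X$, including its ends, comes from such a point. On the new route $z$ has become $z+\sigma$, where $\sigma_k$ is the number of thresholds below $(\alpha_k,z)$. So $\sigma$ is adapted to $z$, and the vertices of $z+\sigma$ are $u^m(z)+\sigma$. Lemma 5.3 gives
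$$
\xi^\Lambda_{u^m(z+\sigma)}\to\xi_{u^m(z)},\qquad m=\overline{1,4}.
$$
Thus $X^\Lambda$ passes, in the right order, through points that tend to the corners of $X$. It is monotone, and consecutive corners of $X$ differ in one coordinate only. Hence $X^\Lambda\to X$ in $\mathcal X$ for every $\kappa$. In the same way $\tilde X^\Lambda\to\tilde X$.

{\it Choice of $\kappa$.} The segment inserted at $A_0$ is $K(2\alpha_1+3\alpha_2+2\alpha_3)$. The distance from a point of our plane to its $m$-vertices, $1\le m\le4$, is bounded by an absolute constant. So this segment has a crossing of type $j$ within a bounded distance of its midpoint. Let $U$ be the $j_0$-vertex at that crossing, and let $u^-,u^+$ be the two $j_0$-vertices of $A_0$.

At $A_0$ each coefficient of an adapted vector ranges over an interval of length at least $2K$. The coefficients of $U-u^\pm$ lie within a bounded distance of the midpoints of these intervals. So for large $K$ both $U-u^-$ and $U-u^+$ are adapted to $A_0$. Their heights are different, since $u^+-u^-$ has the form $e_i-e_l$. By Lemma 5.3, a suitable $\kappa$ makes $\lim\xi^\Lambda_U$ equal to any given number strictly between $\xi_{u^-}$ and $\xi_{u^+}$.

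We choose the number that corresponds to $X_{j_0}(s_0)$. On the inserted segment the other two coordinates of $X^\Lambda$ tend to those of $X(s_0)$, by monotonicity. Hence the selected edge of type $j$ shrinks to the point $X(s_0)$. It has positive length, and for large $\Lambda$ it is traversed within $(s_1,s_2)$. $\hfill\Box$

\medskip
We can now prove the main result.

\medskip
{\bf Theorem 6.1.} There is a continuum of different beams (1.1) on one finite interval that have the same transfer matrix for all $\lambda\in\mathbb C$, and whose measures $\mathfrak m$ and $\mathfrak n$ are finite, have no atoms, and are positive on every open subinterval.

\medskip
{\bf Proof.} We first find a pair in $\mathcal Z$ with $X\ne\tilde X$. Take any symmetric data with $\#\Sigma_1=2$ and $\#\Sigma_2=3$, so that $z^1=z^0+(1,2)$. A route that starts almost horizontally crosses first
$$
2p+q=1,\quad p+q=1,\quad 2p+q=2,\quad p=1.
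$$
A route that starts almost vertically crosses first
$$
2p+q=1,\quad p+q=1,\quad q=1,\quad 2p+q=2,\quad p+q=2.
$$
Consecutive crossings have different types, for otherwise a vertex would return to its previous position. So between the first two edges of type $1$, one of $X_2,X_4$ increases on the first path and both increase on the second. The paths are different.

The closure $\overline{\mathcal Z}$ is a complete metric space. By Lemma 6.1 and continuity, the two members of any pair in $\overline{\mathcal Z}$ have the same transfer matrix. For rational $s_1<s_2$ and $j\in\{1,2,4\}$, the condition $X_j(s_1)<X_j(s_2)$ defines an open subset of $\overline{\mathcal Z}$, which is dense by Lemma 6.2. The same holds with $\tilde X$ in place of $X$. By Baire's theorem, the nonempty open set $\{X\ne\tilde X\}$ contains a pair in which all six functions are strictly increasing.

For this pair put $x=X_1(s)$, $\mathfrak n[0,x]=X_2(s)$ and $\mathfrak m[0,x]=X_4(s)$, and do the same for $\tilde X$. The measures have no atoms and have full support. The two beams have the same length, which is the $(1,2)$ entry of the transfer matrix at $\lambda=0$. They are different, because a beam without atoms determines its element of $\mathcal X$.

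Finally, multiplying $x,\mathfrak m,\mathfrak n$ by $\ve$ conjugates the transfer matrix by a fixed diagonal matrix and replaces $\lambda$ by $\ve^4\lambda$. Join, end to end, copies scaled by $2^{-i}$, $i=1,2,\dots$, choosing either of the two beams for each $i$. All the resulting beams have the same transfer matrix, and different choices give different beams. $\hfill\Box$

\medskip
{\bf Remark 6.2.} These beams satisfy the hypotheses of \cite{BS}, so the uniqueness obtained there for finite support does not extend to the whole class.

For a beam, $d\ell=(\mathfrak m'\mathfrak n')^{1/4}dx$, where $\mathfrak m',\mathfrak n'$ are the densities of the absolutely continuous parts. By Corollary 4.1, any example as in Theorem 6.1 must have $\mathfrak m'\mathfrak n'=0$ a.e.\ on some interval. The set where this happens can be an arbitrarily short interval, since small copies of our beams can be inserted into a uniform beam. We do not characterize the beams of zero travel time that are determined by their transfer matrices.

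\end{document}
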